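\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\renewcommand{\qedsymbol}{q.e.d.}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[K$(\pi,1)$'s by rotation]
{K$(\pi,1)$'s for Artin Groups of Finite Type by Rotating a Coxeter Element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction.}

This paper gives a short proof of the theorem of Brady and Watt \cite{bw} on K$(\pi,1)$'s for Artin groups of finite type. Let $W$ be a finite reflection group, ordered by reflection length, and let $\gamma$ be a Coxeter element. The interval $[I,\gamma]$ determines a group $\Gamma(W,\gamma)$ and a finite complex $K(W,\gamma)$. The theorem has three parts: $[I,\gamma]$ is a lattice, $K(W,\gamma)$ is a K$(\pi,1)$ for $\Gamma(W,\gamma)$, and $\Gamma(W,\gamma)$ is the Artin group $A(W)$. Brady \cite{brady} proved this for the braid groups. Types $C_n$ and $D_n$ are treated by separate calculations in \cite{bw}, and the exceptional types are covered by the independent work of Bessis \cite{bessis}. We prove all three parts for every $W$ at once.

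\medskip
Case-free proofs are known, but each draws on a further theory. The lattice property was obtained by Brady and Watt \cite{bw08} from a family of spherical simplicial complexes, and by Reading \cite{shards} from shards and sortable elements. For Weyl groups it also follows from quiver representations \cite{it}. The isomorphism follows from Bessis's study of the discriminant \cite{bessis15} together with a case-free count of the maximal chains in $[I,\gamma]$, as explained in \cite{cd}. A recent preprint \cite{top} announces the isomorphism for all Coxeter groups, by way of a homotopy equivalence with the orbit configuration space.

\medskip
The proof below uses only basic facts about root systems and Ore's embedding theorem. Both the lattice property and the isomorphism come from one induction. We move the first letter of $\gamma=s_1\dots s_n$ to the end, and repeat until the problem at hand involves the current first letter. Then we delete that letter, which lowers the rank. Two devices make this work, and they are what we believe to be new. For the lattice property we look for the least element whose cone of positive roots contains a given set of \emph{arbitrary} positive vectors (Proposition~\ref{least}). For the isomorphism we lift reflections to $A(W)$ by a formula which is compatible with both steps of the induction (Proposition~\ref{theta}).

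\medskip
Several ingredients are borrowed. The rotation goes back to Bernstein, Gelfand and Ponomarev \cite{bgp}, and its combination with induction on rank is Reading's method for sortable elements \cite{sortable}. The cones are those which are triangulated in \cite{bw08}, and the skew form in section~6 is that of Reading and Speyer \cite{rs}. Our lifts are Mikado braids in the sense of Digne and Gobet \cite{dg}. The closest earlier formula is due to Gobet \cite{gobet}, who takes the isomorphism as known and expresses the generators of $\Gamma(W,\gamma)$ as Mikado braids by means of sortable elements. The plan of bringing one reflection to the front of a factorisation of $\gamma$ already appears in section~6 of \cite{bw}.

\medskip
Section~2 proves the facts we need about reflection length and section~3 describes the rotation. The lattice property is established in section~4. In section~5 we define $\Gamma(W,\gamma)$ and $K(W,\gamma)$ and prove asphericity. That section is standard Garside theory, following \cite{michel,bestvina,brady,cmw}, and is written out so that no step is left to a citation. Section~6 identifies $\Gamma(W,\gamma)$ with $A(W)$.

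\section{Roots and reflection length.}

Let $W$ be a finite reflection group with identity $I$, acting on an $n$-dimensional Euclidean space $V$ which is spanned by its root system $\Phi$. We scale every root so that $(\beta,\beta)=2$. The reflections in $W$ are then the maps $t_\beta(v)=v-(v,\beta)\beta$. Fix a positive system $\Phi^+$ with simple roots $\alpha_1,\dots,\alpha_n$ and put $s_i=t_{\alpha_i}$. We use the following facts from Chapter~1 of \cite{humphreys}.

\begin{itemize}
\item[(R1)] A positive system in any root system contains a simple system, that is, a linearly independent subset of which each positive root is a non-negative combination. We have $(\alpha_i,\alpha_j)\le0$ for $i\ne j$, and $s_i$ permutes $\Phi^+\setminus\{\alpha_i\}$.
\item[(R2)] The roots in $V_J=\operatorname{span}\{\alpha_j\mid j\in J\}$ form the root system of $W_J=\langle s_j\mid j\in J\rangle$, and the $\alpha_j$ with $j\in J$ are its simple roots.
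\item[(R3)] The pointwise stabiliser of a subspace is generated by the reflections it contains, and $W$ is simply transitive on chambers.
\item[(R4)] As a word in the simple reflections, $s_iw$ is longer than $w$ if and only if $w^{-1}\alpha_i\in\Phi^+$.
\end{itemize}

Let $l(w)$ be the least number of reflections with product $w$. A factorisation into $l(w)$ reflections is called \emph{minimal}. The partial order on $W$ is given by
\[u\le w\quad\Leftrightarrow\quad l(w)=l(u)+l(u^{-1}w).\]
Since $l$ is subadditive and invariant under conjugation and inversion, the order has the following properties.

\begin{itemize}
\item[(O1)] Conjugation and inversion preserve $\le$.
\item[(O2)] If $u\le w$ then $u^{-1}w\le w$.
\item[(O3)] If $u\le w$ then $a\mapsto ua$ is a poset isomorphism from $[I,u^{-1}w]$ onto $[u,w]$.
\end{itemize}

Write $M(w)=\operatorname{im}(w-I)$. Its orthogonal complement is the fixed space $F(w)$. The next two lemmas are known from \cite{carter} and \cite{bwo}.

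\begin{lemma}\label{length}
We have $l(w)=\dim M(w)$, and the roots of any minimal factorisation of $w$ form a basis of $M(w)$. Moreover $t_\beta\le w$ if and only if $\beta\in M(w)$.
\end{lemma}

\begin{proof}
Since $uw-I=(u-I)w+(w-I)$, the space $M(w)$ lies in the span of the roots of any factorisation of $w$. Thus $\dim M(w)\le l(w)$.

Suppose that a root $\beta$ lies in $M(w)$, say $\beta=v-wv$. From $|v-\beta|=|v|$ we get $(v,\beta)=1$, so that $t_\beta v=wv$. Hence $t_\beta w$ fixes $v$ as well as $F(w)$, and $\dim M(t_\beta w)<\dim M(w)$. By (R3), applied to $F(w)$, such a root exists whenever $w\ne I$. Induction now gives $l(w)\le\dim M(w)$, and the statement about bases follows. We have also shown that $\beta\in M(w)$ implies $t_\beta\le w$. The converse follows from the statement about bases.
\end{proof}

In particular $M(w)=M(u)\oplus M(u^{-1}w)$ whenever $u\le w$.

\begin{lemma}\label{moved}
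Suppose $u,u'\le w$.
\begin{itemize}
\item[(a)] If $t\le u$ is a reflection then $M(tu)=M(u)\cap M(tw)$.
\item[(b)] If $M(u)\subseteq M(u')$ then $u\le u'$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $tu\le u$ and $tu\le tw$, the intersection contains $M(tu)$, which is a hyperplane of $M(u)$. The intersection is not all of $M(u)$, because the root of $t$ is not in $M(tw)$.

(b) We use induction on $l(u)$. If $u\ne I$, choose a reflection $t\le u$. Then $t\le u'$ by Lemma~\ref{length}, and (a) gives $M(tu)\subseteq M(tu')$. As $tu,tu'\le tw$, we have $tu\le tu'$ by induction, and $u\le u'$ by (O3).
\end{proof}

\section{Rotating a Coxeter element.}

A \emph{Coxeter element} is a product $\gamma=s_1s_2\dots s_n$, for some choice and some ordering of the simple roots. We regard the ordering as part of the data.

\begin{lemma}\label{nofix}
We have $M(\gamma)=V$. Hence $l(\gamma)=n$ and every reflection lies in $[I,\gamma]$.
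\end{lemma}

\begin{proof}
If $\gamma v=v$ then $s_1v-v=s_2\dots s_nv-v$. The left side is a multiple of $\alpha_1$ and the right side is a combination of $\alpha_2,\dots,\alpha_n$, so both vanish. Repeating the argument shows that every $s_i$ fixes $v$, so $v=0$.
\end{proof}

We write $s=s_1$ and $\alpha=\alpha_1$ for the first letter and its root. Two operations on the ordering will be used.

\medskip
\emph{Deletion} passes to the Coxeter element $\gamma'=s\gamma=s_2\dots s_n$ of the group $W'=\langle s_2,\dots,s_n\rangle$, which acts on $V'=\operatorname{span}\{\alpha_2,\dots,\alpha_n\}=M(\gamma')$. By Lemma~\ref{length} and (R2), every minimal factorisation of $\gamma'$ consists of reflections in $W'$, and the poset $[I,\gamma']$ is the same in $W'$ as in $W$.

\medskip
\emph{Rotation} passes to the ordering $s_2,\dots,s_n,s_1$, whose Coxeter element is $\gamma^*=s\gamma s$. At the same time it replaces each vector $v$ by $sv$ and each $u\in W$ by $sus$. Read subscripts modulo $n$ and put $w_k=s_1s_2\dots s_k$. Then $k$ successive rotations replace $v$ by $w_k^{-1}v$ and $u$ by $w_k^{-1}uw_k$, and make $s_{k+1}$ the first letter.

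\medskip
Let $V^+$ be the cone of non-negative combinations of the simple roots.

\begin{lemma}\label{exit}
\begin{itemize}
\item[(a)] For each non-zero $v\in V^+$ there is a $k\ge1$ with $w_k^{-1}v\notin V^+$.
\item[(b)] Each reflection equals $w_ks_{k+1}w_k^{-1}$ for some $k\ge0$. That is, it becomes the first letter after finitely many rotations.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $h$ be the order of $\gamma$. The vector $v+\gamma^{-1}v+\dots+\gamma^{-(h-1)}v$ is fixed by $\gamma$, so it is zero. Hence its terms $\gamma^{-j}v=w_{jn}^{-1}v$ cannot all lie in $V^+$.

(b) Given $\beta\in\Phi^+$, take the least $k$ with $w_{k+1}^{-1}\beta\notin V^+$. Then $s_{k+1}$ sends the positive root $w_k^{-1}\beta$ to a negative root, so $w_k^{-1}\beta=\alpha_{k+1}$.
\end{proof}

\section{The lattice property.}

\begin{defn}
For $u\in W$, let $C(u)\subseteq V^+$ be the cone of non-negative combinations of the positive roots in $M(u)$, with $C(I)=\{0\}$.
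\end{defn}

The cone $C(u)$ spans $M(u)$. So Lemma~\ref{moved}(b) gives
\begin{equation}\label{cones}
u\le u'\quad\Leftrightarrow\quad C(u)\subseteq C(u')\qquad\mbox{for }u,u'\le\gamma.
\end{equation}
Let $p:V\to V'$ be the linear projection which deletes the $\alpha$-coordinate.

\begin{lemma}\label{step}
Let $u\le\gamma$ and $v\in V^+$.
\begin{itemize}
\item[(a)] If $s\not\le u$ then $C(sus)=sC(u)$.
\item[(b)] If $s\le u$ then $v\in C(u)$ if and only if $p(v)\in C(su)$.
\item[(c)] If $sv\in V^+$ then $v\in C(u)$ if and only if $sv\in C(sus)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Here $\alpha$ lies in neither $M(u)$ nor $M(sus)=sM(u)$. By (R1), $s$ maps the positive roots in the first space onto those in the second.

(b) The roots in $M(u)$ form a root system. By (R1) the cone $C(u)$ is generated by a basis $B$ of $M(u)$ consisting of positive roots. We have $\alpha\in B$, since $\alpha\in C(u)$ and $\alpha$ is not a non-negative combination of other positive roots. By Lemma~\ref{moved}(a), $M(su)=M(u)\cap V'$. Every element of $B$ has non-negative $\alpha$-coordinate, so each positive root in $M(su)$ is a non-negative combination of $B\cap V'$. Thus $B\cap V'$ generates $C(su)$. As $M(su)$ has codimension one in $M(u)$, it follows that $B\cap V'=B\setminus\{\alpha\}$. Therefore
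\[C(u)=\R_{\ge0}\,\alpha+C(su),\qquad C(su)\subseteq V',\]
which gives (b).

(c) If $s\not\le u$ this follows from (a). If $s\le u$ then $\alpha\in M(u)$, so $M(sus)=M(u)$ and $C(sus)=C(u)$. Now apply (b) to $v$ and to $sv$, noting that $p(sv)=p(v)$.
\end{proof}

\begin{prop}\label{least}
For every subset $Y$ of $V^+$ the poset
\[U(\gamma,Y)=\{u\le\gamma\mid Y\subseteq C(u)\}\]
has a least element.
\end{prop}

\begin{proof}
We use induction on $n$. If $Y\subseteq\{0\}$, as is the case when $n=0$, the least element is $I$. So assume that $Y$ contains a non-zero vector.

If $sY\subseteq V^+$ then, by Lemma~\ref{step}(c), the map $u\mapsto sus$ is an isomorphism from $U(\gamma,Y)$ onto $U(\gamma^*,sY)$, and we may rotate. By Lemma~\ref{exit}(a) this cannot go on for ever. Hence we may assume that $sY\not\subseteq V^+$.

Now every $u\in U(\gamma,Y)$ satisfies $s\le u$, since otherwise Lemma~\ref{step}(a) would give $sY\subseteq C(sus)\subseteq V^+$. By (O3) and Lemma~\ref{step}(b), the map $u\mapsto su$ is an isomorphism from $U(\gamma,Y)$ onto $U(\gamma',p(Y))$. Since $p(Y)$ lies in the positive cone of $W'$, this poset has a least element by induction.
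\end{proof}

\begin{thm}\label{lattice}
If $\gamma$ is a Coxeter element of a finite reflection group then $[I,\gamma]$ is a lattice.
\end{thm}

\begin{proof}
Let $a,b\le\gamma$. By (\ref{cones}), their common upper bounds in $[I,\gamma]$ are the elements of $U(\gamma,C(a)\cup C(b))$. So $a\vee b$ exists. A finite poset with joins and a least element is a lattice.
\end{proof}

\begin{example}
In type $A_3$ take $Y=\{\alpha_1+\alpha_2,\ \alpha_2+\alpha_3\}$, the roots of two crossing transpositions. One rotation gives $\{\alpha_2,\ \alpha_1+\alpha_2+\alpha_3\}$, with first letter $s_2$. This letter is forced, and deleting it leaves $\{0,\ \alpha_1+\alpha_3\}$. Then $s_3$ and $s_1$ are forced in turn, so the join has length three and equals $\gamma$. The vector $\alpha_1+\alpha_3$ is not a root, which shows why arbitrary sets $Y$ are needed.
\end{example}

\section{Poset groups and their complexes.}

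In this section $\gamma$ may be any element of $W$ for which $[I,\gamma]$ is a lattice. The definitions are those of \cite{bw}.

\begin{defn}
The \emph{poset group} $\Gamma=\Gamma(W,\gamma)$ has a generator $\{w\}$ for each $w\le\gamma$, and relations
\[\{I\}=1,\qquad\{a\}\{b\}=\{ab\}\quad\mbox{whenever }a\le ab\le\gamma.\]
The monoid with this presentation is denoted by $\Gamma_+$. The simplicial complex $X=X(W,\gamma)$ has vertex set $\Gamma$, and its simplices are the sets
\[\big\{\,g,\ g\{u_1\},\ \dots,\ g\{u_k\}\,\big\}\quad\mbox{with}\quad g\in\Gamma,\quad I<u_1<\dots<u_k\le\gamma.\]
The group $\Gamma$ acts on $X$ from the left, and $K(W,\gamma)=\Gamma\backslash X$.
\end{defn}

The rule $\{w\}\mapsto w$ defines a homomorphism to $W$, so the generators are distinct. The rule $\{w\}\mapsto l(w)$ defines a homomorphism $\deg:\Gamma\to\Z$. The vertices of a simplex have distinct degrees, and $g$ is the lowest. An element which stabilises a simplex fixes its lowest vertex and is therefore trivial. Thus $X\to K(W,\gamma)$ is a covering, and $K(W,\gamma)$ is a finite complex of dimension $l(\gamma)$.

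Put $\partial a=a^{-1}\gamma$ and $\Delta=\{\gamma\}$. We say that $P$ \emph{divides} $Q$ in $\Gamma_+$ if $Q\in P\,\Gamma_+$.

\begin{lemma}\label{head}
The monoid $\Gamma_+$ is cancellative. For each $P\in\Gamma_+$ there is an element $H(P)\le\gamma$ such that $\{a\}$ divides $P$ if and only if $a\le H(P)$.
\end{lemma}

\begin{proof}
For $a\le\gamma$ define a map from $[I,\gamma]\times\Gamma_+$ to itself by
\[a*(c,Q)=(ad,\{d^{-1}c\}Q),\qquad\mbox{where }d=\partial a\wedge c.\]
Note that $a\le ad\le\gamma$ by (O3). We check that these maps give an action of $\Gamma_+$. Clearly $I$ acts trivially. Suppose $a\le ab\le\gamma$, and put $d=\partial b\wedge c$ and $e=\partial(ab)\wedge c$. From $b\le ab$ we get $\partial(ab)\le\partial b$, by (O3) and (O2). Hence $e=\partial(ab)\wedge d$. Multiplication by $b$ is an isomorphism from $[I,\partial b]$ onto $[b,\gamma]$ which sends $\partial(ab)$ to $\partial a$, so $be=\partial a\wedge bd$. Therefore
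\begin{align*}
a*(b*(c,Q))&=a*(bd,\{d^{-1}c\}Q)=(abe,\{e^{-1}d\}\{d^{-1}c\}Q)\\
&=(abe,\{e^{-1}c\}Q)=(ab)*(c,Q).
\end{align*}

Define $H$ and $T$ by $P*(I,1)=(H(P),T(P))$. Since $\{ad\}\{d^{-1}c\}=\{a\}\{c\}$, induction on word length gives $P=\{H(P)\}T(P)$. So $\{a\}$ divides $P$ whenever $a\le H(P)$. Applying $a$ to the pair $(H(P),T(P))$ shows that
\[a\le H(\{a\}P)\qquad\mbox{and}\qquad P=\{a^{-1}H(\{a\}P)\}\,T(\{a\}P).\]
The inequality completes the description of the divisors. The equation recovers $P$ from $a$ and $\{a\}P$, which gives left cancellation. Finally $\{w\}\mapsto\{w^{-1}\}$ defines an anti-isomorphism onto the monoid of $[I,\gamma^{-1}]$. That interval is a lattice by (O1), so right cancellation holds too.
\end{proof}

We recall Ore's theorem \cite[\S1.10]{cp}: a cancellative monoid in which any two elements divide a common element embeds in a group.

\begin{lemma}\label{ore}
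The natural map $\Gamma_+\to\Gamma$ is injective, and every element of $\Gamma$ has the form $\Delta^kP^{-1}$ with $k\ge0$ and $P\in\Gamma_+$.
\end{lemma}

\begin{proof}
Each generator divides $\Delta$, and
\[\{a\}\Delta=\{a\}\{\partial a\}\{\partial\partial a\}=\Delta\{\partial\partial a\}.\]
So if $P$ divides $\Delta^k$ then $\{a\}P$ divides $\{a\}\Delta^k=\Delta^k\{\partial^{2k}a\}$, which divides $\Delta^{k+1}$. Thus every element of $\Gamma_+$ divides all large powers of $\Delta$. By Ore's theorem $\Gamma_+$ embeds in a group, and the embedding factors through $\Gamma$.

The existence of common multiples also shows that the elements $Q_1Q_2^{-1}$, with $Q_1,Q_2\in\Gamma_+$, form a subgroup of $\Gamma$. It contains the generators, so it is all of $\Gamma$. If $Q_1Q=\Delta^k$ then $Q_1Q_2^{-1}=\Delta^k(Q_2Q)^{-1}$.
\end{proof}

\begin{thm}\label{contract}
If $[I,\gamma]$ is a lattice then $X(W,\gamma)$ is contractible. Hence $K(W,\gamma)$ is a K$(\pi,1)$ for $\Gamma(W,\gamma)$.
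\end{thm}

\begin{proof}
Let $X_j$ be the full subcomplex on the vertices $P^{-1}$ with $P\in\Gamma_+$ and $\deg P\le j$. Then $X_0$ is a point. Vertices of equal degree are never adjacent. So, for $j\ge1$, the complex $X_j$ is obtained from $X_{j-1}$ by attaching a cone on the link in $X_j$ of each vertex $P^{-1}$ with $\deg P=j$.

Such a vertex is the lowest in every simplex of $X_j$ which contains it. Moreover $P^{-1}\{w\}$ lies in $X_j$ exactly when $\{w\}^{-1}P\in\Gamma_+$. By Lemmas~\ref{head} and~\ref{ore} this means $w\le H(P)$. The link is therefore the order complex of $(I,H(P)]$. This poset is non-empty, since $P\ne1$, and it has a greatest element. So the link is contractible and $X_{j-1}\subseteq X_j$ is a homotopy equivalence. It follows that $X_\infty=\bigcup X_j$ is contractible.

Since $\Delta^kP^{-1}=\Delta^{k+1}(P\Delta)^{-1}$, the full subcomplexes $\Delta^kX_\infty$ increase with $k$. By Lemma~\ref{ore} their union is $X$. An increasing union of contractible subcomplexes is contractible.
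\end{proof}

\section{The Artin presentation.}

We return to a Coxeter element $\gamma=s_1\dots s_n$. Let $m_{ij}$ be the order of $s_is_j$. The Artin group $A(W)$ has generators $x_1,\dots,x_n$ and, for $i<j$, the braid relation $x_ix_jx_i\dots=x_jx_ix_j\dots$ with $m_{ij}$ letters on each side. We construct a surjection $\phi:A(W)\to\Gamma$ and then a left inverse $\theta$.

\subsection{The map $\phi$}
If $\gamma=t_1\dots t_n$ is a minimal factorisation then $t_it_j\le\gamma$ for $i<j$. Indeed, the identity $tt'=t'(t'tt')$ allows us to move $t_i$, and then $t_j$, to the front. Also, if $t\ne t'$ are reflections with $tt'\le\gamma$ then
\begin{equation}\label{dual}
\{t\}\{t'\}=\{tt'\}=\{tt't\}\{t\}.
\end{equation}

\begin{lemma}\label{phi}
There is a surjective homomorphism $\phi:A(W)\to\Gamma$ with $\phi(x_i)=\{s_i\}$.
\end{lemma}

\begin{proof}
Fix $i<j$ and put $u=s_is_j\le\gamma$ and $m=m_{ij}$. The reflections $r_k=s_iu^k$ satisfy $r_0=r_m=s_i$, $r_1=s_j$ and $r_kr_{k+1}=u$. Hence
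\[\{r_k\}\{u\}=\{r_k\}\{r_{k+1}\}\{r_{k+2}\}=\{u\}\{r_{k+2}\}.\]
If $m=2q+1$ this gives $\{s_j\}\{u\}^q=\{u\}^q\{s_i\}$. Since $\{u\}=\{s_i\}\{s_j\}$, this is the braid relation. If $m=2q$ it gives $\{s_i\}\{u\}^q=\{u\}^q\{s_i\}$, and we obtain the braid relation by cancelling $\{s_i\}$ on the left. So $\phi$ is well defined.

Starting from $(s_1,\dots,s_n)$, repeatedly replace a factorisation $(t_1,\dots,t_n)$ of $\gamma$ by $(t_1t_2t_1,\dots,t_1t_nt_1,t_1)$. By (\ref{dual}), $\{t\}\in\operatorname{im}\phi$ for every reflection $t$ which occurs. After $k$ steps the entries are $w_ks_{k+i}w_k^{-1}$ for $1\le i\le n$, so every reflection occurs, by Lemma~\ref{exit}(b). These elements $\{t\}$ generate $\Gamma$, because $\{w\}=\{t_1\}\dots\{t_k\}$ for any minimal factorisation $w=t_1\dots t_k$.
\end{proof}

\subsection{The map $\theta$}
Replacing each $s_i$ by $x_i$ in a shortest word for $w$ in the simple reflections gives an element $\widetilde w\in A(W)$. By the Matsumoto--Tits lemma \cite[Ch.~IV, \S1.5]{bourbaki}, it does not depend on the word chosen.

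For each $y\in V$ there is a unique $w\in W$ such that
\begin{equation}\label{inv}
(\beta,y)<0\quad\Leftrightarrow\quad w^{-1}\beta\notin\Phi^+\qquad\mbox{for all }\beta\in\Phi^+.
\end{equation}
Namely, $w$ carries the open fundamental chamber to the chamber containing $y+\varepsilon v_0$, where $v_0$ lies in the former and $\varepsilon>0$ is small. We put $b(y)=\widetilde w$. The function $b$ does not depend on the ordering of the simple roots.

\begin{lemma}\label{cocycle}
We have $b(s_iy)=x_i^{\,e}\,b(y)$, where $e=\sgn(\alpha_i,y)\in\{-1,0,1\}$.
\end{lemma}

\begin{proof}
If $e=0$ then $s_iy=y$. Otherwise we may assume $e=1$, exchanging $y$ and $s_iy$ if necessary. Let $w$ satisfy (\ref{inv}). Then $w^{-1}\alpha_i\in\Phi^+$, so $\widetilde{s_iw}=x_i\widetilde w$ by (R4). It remains to see that (\ref{inv}) holds for $s_iy$ and $s_iw$. For $\beta=\alpha_i$ both sides are true. For any other $\beta$ it is condition (\ref{inv}) for $y$, $w$ and the positive root $s_i\beta$.
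\end{proof}

Let $\omega$ be the skew-symmetric bilinear form on $V$ with
\[\omega(\alpha_i,\alpha_j)=(\alpha_i,\alpha_j)\qquad\mbox{for }i<j.\]
The form $\omega^*$ of the rotated ordering satisfies
\begin{equation}\label{omega}
\omega^*(sv,sv')=\omega(v,v').
\end{equation}
To check this, put $a_j=(\alpha,\alpha_j)$ for $j>1$. Then $s\alpha_j=\alpha_j-a_j\alpha$ and $\omega^*(\alpha_j,\alpha)=a_j$. So, for $i,j>1$,
\begin{align*}
\omega^*(s\alpha,s\alpha_j)&=\omega^*(-\alpha,\alpha_j)=a_j=\omega(\alpha,\alpha_j),\\
\omega^*(s\alpha_i,s\alpha_j)&=\omega^*(\alpha_i,\alpha_j)-a_ja_i+a_ia_j=\omega(\alpha_i,\alpha_j).
\end{align*}

\begin{defn}
For $\beta\in\Phi^+$ define vectors $y^+$ and $y^-$ by
\[(v,y^\pm)=2\,\omega(v,\beta)\pm(v,\beta)\qquad\mbox{for all }v\in V,\]
and set
\[\theta(t_\beta)=b(y^-)\,b(y^+)^{-1}\in A(W).\]
\end{defn}

Since $(\beta,y^+)=2$, we have $t_\beta\,y^+=y^+-2\beta=y^-$. We write $\theta^*$ for the function defined by the rotated ordering. We write $\theta_J$ for the function with values in $A(W_J)$ defined by the induced ordering of a set $J$ of indices.

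\begin{prop}\label{theta}
Let $t=t_\beta$ with $\beta\in\Phi^+$.
\begin{itemize}
\item[(a)] If $t=s_i$ then $\theta(t)=x_i$.
\item[(b)] If $\beta\in V_J$ then the natural homomorphism $A(W_J)\to A(W)$ sends $\theta_J(t)$ to $\theta(t)$.
\item[(c)] $\theta^*(sts)=x_1^{-1}\,\theta(t)\,x_1$.
\end{itemize}
\end{prop}

\begin{proof}
(a) This is Lemma~\ref{cocycle}, since $y^-=s_iy^+$ and $(\alpha_i,y^+)=2$.

(b) Write $t=s_{i_k}\dots s_{i_1}$ with all subscripts in $J$. Since $y^-=ty^+$, Lemma~\ref{cocycle} gives
\[\theta(t)=x_{i_k}^{e_k}\dots x_{i_1}^{e_1},\qquad e_j=\sgn(s_{i_1}\dots s_{i_{j-1}}\alpha_{i_j},\,y^+).\]
The roots appearing here lie in $V_J$. So the exponents depend only on the restriction of $\omega$ to $V_J$, which is the form of the induced ordering. The same calculation in $W_J$ therefore gives the same word for $\theta_J(t)$.

(c) If $t=s$, both sides equal $x_1$ by (a). Otherwise $s\beta$ is a positive root, and by (\ref{omega}) the vectors attached to it by the rotated ordering are $sy^\pm$. Lemma~\ref{cocycle} gives
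\[\theta^*(sts)=x_1^{\,e^-}\,\theta(t)\,x_1^{-e^+},\qquad e^\pm=\sgn(\alpha,y^\pm).\]
Write $\beta=\sum c_j\alpha_j$ and put $d=-\sum_{j>1}c_j(\alpha,\alpha_j)$, a sum of non-negative terms. Then $\omega(\alpha,\beta)=-d$ and $(\alpha,\beta)=2c_1-d$. The positive roots $\beta$ and $s\beta$ have $\alpha$-coordinates $c_1$ and $d-c_1$, so $0\le c_1\le d$. Hence
\[(\alpha,y^\pm)=-2d\pm(2c_1-d)\le-d.\]
If $d>0$ then $e^+=e^-=-1$, as required. If $d=0$ then $c_1=0$ and $e^+=e^-=0$, so $\theta^*(sts)=\theta(t)$. In this case every $\alpha_j$ with $c_j\ne0$ is orthogonal to $\alpha$. By (b), $\theta(t)$ is a word in the corresponding generators $x_j$, and so it commutes with $x_1$.
\end{proof}

\begin{prop}\label{product}
If $t_1,\dots,t_n$ are reflections with product $\gamma$ then
\[\theta(t_1)\theta(t_2)\dots\theta(t_n)=x_1x_2\dots x_n.\]
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. A rotation replaces the left side by $\theta^*(st_1s)\dots\theta^*(st_ns)$ and the right side by $x_2\dots x_nx_1$. By Proposition~\ref{theta}(c), it conjugates both sides by $x_1$. So by Lemma~\ref{exit}(b) we may assume that $t_1=s$. Then $\theta(t_1)=x_1$, and $t_2\dots t_n$ is a minimal factorisation of $\gamma'$, whose factors lie in $W'$. The inductive hypothesis and Proposition~\ref{theta}(b) give $\theta(t_2)\dots\theta(t_n)=x_2\dots x_n$.
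\end{proof}

We can now prove the full theorem. Types $C_n$ and $D_n$ give the result of \cite{bw}.

\begin{thm}
Let $\gamma$ be a Coxeter element of a finite reflection group $W$ of rank $n$. Then $[I,\gamma]$ is a lattice, $\phi:A(W)\to\Gamma(W,\gamma)$ is an isomorphism, and $K(W,\gamma)$ is a finite $n$-dimensional K$(\pi,1)$ for $A(W)$ whose universal cover is the simplicial complex $X(W,\gamma)$.
\end{thm}

\begin{proof}
By Theorems~\ref{lattice} and~\ref{contract} and Lemma~\ref{phi}, it remains only to show that $\phi$ is injective. For $w\le\gamma$ choose a minimal factorisation $w=t_1\dots t_k$ and set
\[\theta(\{w\})=\theta(t_1)\dots\theta(t_k).\]
Appending a fixed minimal factorisation of $w^{-1}\gamma$ and using Proposition~\ref{product}, we see that this element is independent of the choice. If $a\le ab\le\gamma$ then minimal factorisations of $a$ and $b$ concatenate to one of $ab$, so the relations of $\Gamma$ are respected. Thus $\theta$ defines a homomorphism $\Gamma\to A(W)$. By Proposition~\ref{theta}(a), $\theta\phi(x_i)=x_i$ for every $i$, and so $\phi$ is injective.
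\end{proof}

\end{document}
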